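\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefinition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wn}[1]{\lVert#1\rVert}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hOmega}{\widehat{\Omega}}
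\newcommand{\AF}{\mathcal{F}}

\begin{document}

\title[Symmetrization by the Maximum Principle]
{A Maximum Principle Proof\\ of the Symmetrization Theorem\\
in Symmetric Spaces of Noncompact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~John's theorem on existence, uniqueness, and
regularity for the symmetrization of a domain along a group of transvections.
The gradient estimate is reduced to a computation at a single maximum point.
The symmetrized domain is then obtained from solutions on a closed manifold,
with no regularization of the integrand and no boundary estimates.
\end{abstract}

\maketitle

\section*{Introduction}

Steiner symmetrization slides the parallel chords of a body in $\bbR^n$ until
their midpoints lie in a hyperplane. It keeps the volume and does not increase
the surface area, which makes it a basic tool for the isoperimetric problem.

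In 2005 D.~John \cite{John} carried the construction over to symmetric spaces
of noncompact type, with the orbits of a group of transvections in place of
parallel lines. There is in general no substitute for the hyperplane, so the
position of the chords has to be found by minimizing area. His main theorem
says that this variational problem has a unique solution and that the solution
is smooth. The essential difficulty is an interior gradient estimate.

Such estimates were first proved in all dimensions by integral methods, in the
work of E.~Bombieri, E.~De~Giorgi, and M.~Miranda \cite{BDM},
O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva \cite{LU}, and L.~Simon \cite{Simon}.
These methods are still the ones used for general anisotropic integrands, see
\cite{CLL}. John's proof, the only one known to us, follows \cite{LU} and
\cite{GMS}. It adds $\varepsilon\abs{\nabla u}^2$ to the integrand and combines
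two weighted Caccioppoli inequalities, a Sobolev inequality on the graph, and
an iteration over level sets, all uniformly in $\varepsilon$.

For graphs of prescribed mean curvature N.~Korevaar \cite{Korevaar} found a
much easier argument based on the maximum principle; see also X.-J.~Wang
\cite{Wang}. It was adapted to Killing graphs by M.~Dajczer, J.~H.~de~Lira, and
J.~Ripoll \cite{DL,DLR}. J.~Clutterbuck \cite{Clutterbuck} used the maximum
principle for anisotropic integrands under smallness and symmetry conditions.
These results do not cover John's problem. It involves two graphs, neither of
which has prescribed mean curvature, and its anisotropy need not be small.

We show that Korevaar's method works nevertheless. At the maximum point the
mean curvatures of the two graphs have the same leading term, so the equation
for their sum controls each of them. The graphs can then be treated one at a
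time. To avoid the term $\varepsilon\abs{\nabla u}^2$, which would spoil this
computation, we approximate by equations of the original form on a closed
manifold. The same estimate then serves both to solve the approximating
problems and to pass to the limit.

\section{Main Results}

Let $\hM^n$ be a symmetric space of noncompact type and $\tau$ the
$1$--parameter group of transvections along a geodesic. As recalled in Section
\ref{sec:geometry}, we may write $\hM=M\times\bbR$ with
$\tau_s(x,t)=(x,t+s)$. A \emph{regular domain} $\hOmega\subset\hM$ is a compact
connected $n$--dimensional submanifold with smooth boundary. Let
$\Omega\subset M$ be the projection of its interior. If the orbits meet
$\hOmega$ in connected sets, then the part of $\hOmega$ over $\Omega$ is the
member $v=u_*$ of a family
\[
  \hOmega_v:=\{(x,t)\;|\;x\in\Omega,\ \abs{t-v(x)}\le h(x)\},\qquad h>0.
\]
As in \cite[Section 2.3]{John}, the \emph{surface area} of $\hOmega_v$ is the
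sum of the areas of the graphs of $v+h$ and $v-h$; compare Remark
\ref{rem:walls}.

\begin{maindefinition}[\bf Symmetrization]
A symmetrization $S(\hOmega)$ of $\hOmega$ with respect to $\tau$ is a set of
least surface area among the $\hOmega_v$ with $v\in W^{1,1}(\Omega)$.
\end{maindefinition}

\begin{maintheorem}[{\bf John} {\cite[Theorem 1]{John}}]\label{thm:main}
Let $\hOmega\subset\hM^n$ be a regular domain such that
\begin{enumerate}
\item each orbit of $\tau$ meets $\hOmega$ in a connected set, and
\item the length of this set is a smooth function on $\Omega$.
\end{enumerate}
Then $S(\hOmega)=\hOmega_{u_0}$ exists and is unique up to the isometries
$\tau_s$. It has the same volume as $\hOmega$ and no larger surface area.
Moreover $u_0\in W^{1,1}(\Omega)\cap C^\infty(\Omega)$, and
$\partial S(\hOmega)$ is smooth at every point whose orbit meets
$\partial\hOmega$ in exactly two points.
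\end{maintheorem}

The freedom of applying $\tau_s$ is removed by requiring $u_0$ to have mean
value zero, as is done in \cite{John}.

We deduce Theorem \ref{thm:main} from an analytic statement. Since
$\partial\hOmega$ may be tangent to orbits over $\Omega$, the function $u_*$
need not be smooth, and so we admit competitors of bounded variation. For
$v\in\BV_\loc$ we write $Dv=\nabla v\,\dvol+D^sv$, where $D^sv$ is the singular
part. It vanishes for $v\in W^{1,1}_\loc$.

\begin{maintheorem}\label{thm:analytic}
Let $\Omega$ be a connected, relatively compact, open subset of a Riemannian
manifold $(M^m,g)$. Let $\rho>0$ be smooth on $M$, and let $Y_+,Y_-$ be smooth
integrable vector fields on $\Omega$. Then the functional
\begin{equation}\label{eq:F}
  \AF(v):=\int_\Omega\rho\,f(\nabla v)+2\int_\Omega\rho\,\abs{D^sv},
  \qquad f(X):=\sum_\pm\sqrt{1+\abs{X+Y_\pm}^2},
\end{equation}
has a minimizer $u_0$ in $\BV_\loc(\Omega)$, unique up to an additive constant.
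It is smooth in $\Omega$, and $\nabla u_0$ is integrable.
\end{maintheorem}

Section \ref{sec:geometry} reduces Theorem \ref{thm:main} to Theorem
\ref{thm:analytic}. Section \ref{sec:variational} proves Theorem
\ref{thm:analytic} assuming the gradient estimate, which is established in
Section \ref{sec:gradient}. No result of \cite{John} is used. We take for
granted the usual Sobolev and Poincar\'e inequalities, elementary facts about
$\BV$ functions \cite{Giusti}, and the theory of linear uniformly elliptic
equations \cite{GT}.

\section{Reduction to the orbit space}\label{sec:geometry}

\subsection{Coordinates and surface area}

Let $\gamma$ be the unit speed geodesic translated by $\tau$. Since
$\dist(z,\tau_tz)\ge\abs t-2\dist(z,\gamma(0))$, the action is free and proper.
Thus $\hM$ is a principal $\bbR$--bundle over a manifold $M$ of dimension
$m=n-1$, and every such bundle is trivial. The metric of $\hM=M\times\bbR$ does
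not depend on $t$. Completing the square, we write it as
\[
  k^2\bigl(g+(dt+w)^2\bigr),
\]
where $k>0$ is the length of $\partial_t$, $w=\scp W\cdot$ is a $1$--form on
$M$, and $k^2g$ is the quotient metric. Norms, gradients, and integrals on $M$
refer to $g$.

The segment of $\hOmega$ over a point of $\Omega$ has length $2kh$, so
assumption (2) says that $h$ is smooth. Every $\hOmega_v$ has volume
$\int_\Omega2hk^n$. This is also the volume of $\hOmega$, because
$\hOmega\setminus\hOmega_{u_*}\subset\partial\hOmega$. The graph of $v$ has
induced metric $k^2(g+(dv+w)^2)$ and hence area element
$k^m\sqrt{1+\abs{\nabla v+W}^2}$. For $v\in W^{1,1}(\Omega)$ the surface area
of $\hOmega_v$ is therefore the functional \eqref{eq:F} with
\[
  \rho:=k^m,\qquad Y_\pm:=W\pm\nabla h.
\]

\begin{lemma}\label{lem:initial}
We have $u_*\in\BV_\loc(\Omega)$ and
$\AF(u_*)\le\area(\partial\hOmega\cap(\Omega\times\bbR))$. The fields $Y_\pm$
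are integrable.
\end{lemma}

\begin{proof}
As $\hOmega$ is compact, $u_*+h$ is upper and $u_*-h$ is lower semicontinuous.
So $u_*$ is continuous, and over $\Omega$ the smooth hypersurface
$\partial\hOmega$ consists of the two graphs $\Gamma_\pm$ of $u_*\pm h$.

Let a vector field $X$ and a function $\eta$ be smooth and compactly supported
in $\Omega$, with $\abs X^2+\eta^2\le\rho^2$. In the metric $g+(dt+w)^2$ the
field $-X+(\eta+w(X))\partial_t$ has length at most $\rho$ and divergence
$-\Div X$. Computing its flux through $\Gamma_\pm$ by the divergence theorem
gives
\[
  \int_\Omega\bigl(\eta+w(X)-(u_*\pm h)\Div X\bigr)\le\area(\Gamma_\pm).
\]
Take the supremum over $(X,\eta)$ for each sign and add. This proves the first
sentence. The second follows because $W$ is bounded on $\Omega$ and
$f\ge\abs{Y_+-Y_-}=2\abs{\nabla h}$.
\end{proof}

\subsection{The symmetrized domain}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:analytic}]
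By Lemma \ref{lem:initial}, Theorem \ref{thm:analytic} applies. It gives a
smooth minimizer $u_0$, unique up to a constant, and $\AF(u_0)\le\AF(u_*)$ is
at most the surface area of $\hOmega$.

We check that $u_0$ itself is integrable. For small $\delta$ the interior of
$\hOmega$ is a union of $\delta$--balls, so $\Omega$ is a union of
$\delta$--balls of the quotient metric. Sort these into finitely many groups,
each with centers within $\delta/2$ of one point. In normal coordinates at that
point the balls of the group are convex and contain a common ball. Their union
is thus star-shaped with respect to a ball, and on such a domain a function
with integrable gradient is integrable \cite[Section 1.1]{Mazya}.

Over $\Omega$ the boundary of $\hOmega_{u_0}$ consists of the disjoint smooth
graphs of $u_0\pm h$. If an orbit meets $\partial\hOmega$ in exactly two
points, then by (1) the open segment between them is interior to $\hOmega$. So
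this orbit lies over $\Omega$.
\end{proof}

\begin{remark}\label{rem:walls}
The surface area does not count vertical pieces of boundary over
$\partial\Omega$. In \cite[Section 3.3]{John} $\partial\Omega$ is taken to be
smooth, and then counting them changes nothing. Indeed, if $\partial\Omega$ is
Lipschitz and $v\in\BV(\Omega)$, the trace of $\hOmega_v$ on
$\partial\Omega\times\bbR$ is $\{\abs{t-v}\le h\}$, with $v$ and $h$ replaced
by their traces. Its area $2\int_{\partial\Omega}\rho h$ does not depend on
$v$. In this case Theorem \ref{thm:main} therefore holds for the full perimeter
as well.
\end{remark}

\section{Solution of the variational problem}\label{sec:variational}

We may assume that $M$ is closed and connected. Otherwise, double a compact
smooth domain containing $\overline\Omega$ in its interior, and extend $g$ and
$\rho$ from a neighborhood of $\overline\Omega$ by a partition of unity.

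\subsection{The Euler-Lagrange equation and its interior estimates}

The integrand $f$ is strictly convex on each tangent space. The
Euler-Lagrange equation of $\AF$ is
\begin{equation}\label{eq:EL}
  \Div\bigl(\rho A(\nabla u)\bigr)=0,\qquad
  A(X):=\sum_\pm\frac{X+Y_\pm}{\sqrt{1+\abs{X+Y_\pm}^2}}.
\end{equation}
From $s^2/\sqrt{1+s^2}\ge s-1$ we get the second of the bounds
\begin{equation}\label{eq:A}
  \abs{A(X)}<2,\qquad
  \tfrac12\scp{A(X)}X\ge\abs X-(1+\abs{Y_+}+\abs{Y_-}).
\end{equation}

In the next two statements $u$ is a smooth solution of \eqref{eq:EL} on a
closed ball $B=B_R(x_0)$, with $R$ less than the injectivity radius of $M$.
Constants $c,C>0$ depend only on $(M,g)$, $R$, and a bound for the
$C^2(B)$--norms of $\log\rho$ and $Y_\pm$. The first statement is proved by a
variant of the classical density argument, compare
\cite[Theorem 14.10]{Giusti}.

\begin{lemma}\label{lem:height}
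$\abs{u(x_0)}\le R+C\int_B\abs u$.
\end{lemma}

\begin{proof}
Changing the signs of $u$ and $Y_\pm$ if necessary, we may assume
$\Lambda:=u(x_0)/R\ge1$. For $0<s\le R$ put
\[
  \psi_s:=\max\{u-\Lambda(R-s),0\},\quad
  I(s):=\int_{B_s}\psi_s,\quad
  \mu(s):=\vol(B_s\cap\{\psi_s>0\}).
\]
The function $I$ is Lipschitz, and it is positive because $\psi_s(x_0)>0$.
Almost everywhere $I'=\Lambda\mu+\int_{\partial B_s}\psi_s$. Multiply
\eqref{eq:EL} by $\psi_s$, integrate over $B_s$, and use \eqref{eq:A} to get
\[
  \int_{B_s}\abs{\nabla\psi_s}\le C\mu+C\int_{\partial B_s}\psi_s\le CI'.
\]
H\"older's inequality and the euclidean Sobolev inequality, applied in normal
coordinates to $\psi_s|_{B_s}$ extended by zero, give
\[
  I\le C\mu^{1/m}\Bigl(\int_{B_s}\abs{\nabla\psi_s}
     +\int_{\partial B_s}\psi_s\Bigr)
   \le C\Lambda^{-1/m}(I')^{(m+1)/m}.
\]
Thus $(I^{1/(m+1)})'\ge c\Lambda^{1/(m+1)}$, and
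$\int_B\abs u\ge I(R)\ge c\Lambda R^{m+1}=cR^mu(x_0)$.
\end{proof}

\begin{proposition}\label{prop:gradient}
If $\abs{u-u(x_0)}\le L$ on $B$, then $\abs{\nabla u(x_0)}\le C$, where $C$
depends also on $L$.
\end{proposition}

The proof is given in Section \ref{sec:gradient}.

\begin{corollary}\label{cor:compact}
Let $U\subset M$ be open and connected, and let $u_j$ be smooth solutions of
\eqref{eq:EL} on $U$ with data $\rho_j$, $Y_{\pm,j}$. Suppose that $\log\rho_j$
and $Y_{\pm,j}$ converge in $C^\infty_\loc(U)$ and that $\nabla u_j$ is bounded
in $L^1_\loc(U)$. Then, after adding constants, a subsequence of $u_j$
converges in $C^\infty_\loc(U)$.
\end{corollary}

\begin{proof}
Normalize $u_j$ to have mean value zero on a fixed ball. Poincar\'e's
inequality, Lemma \ref{lem:height}, and Proposition \ref{prop:gradient} bound
$u_j$ successively in $L^1_\loc$, $C^0_\loc$, and $C^1_\loc$. Differentiating
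\eqref{eq:EL} in a chart, we see that each partial derivative $z$ of $u_j$
solves a linear equation $\partial_i(b^{il}\partial_lz+b^i)=0$ with bounded
coefficients and uniform ellipticity, locally independent of $j$. By the
De~Giorgi-Nash theorem \cite[Theorem 8.24]{GT}, bounded solutions of such
equations satisfy interior H\"older bounds. The Schauder estimates
\cite[Chapter 6]{GT} now bound all derivatives of $u_j$ locally, and the
Arzel\`a-Ascoli theorem applies.
\end{proof}

\subsection{Approximating problems on a closed manifold}

\begin{lemma}\label{lem:closed}
If $\rho>0$ and $Y_\pm$ are smooth on all of $M$, then \eqref{eq:EL} has a
smooth solution on $M$. Every such solution satisfies
\begin{equation}\label{eq:energy}
  \int_M\rho\abs{\nabla u}\le\int_M\rho\,(1+\abs{Y_+}+\abs{Y_-}).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:energy}, multiply the equation by $u$, integrate, and use
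\eqref{eq:A}.

For existence we use the continuity method. Consider the set of $s\in[0,1]$ for
which the equation with data $\rho$, $sY_\pm$ has a smooth solution. It
contains $0$, with $u=0$. It is closed by \eqref{eq:energy} and Corollary
\ref{cor:compact}. The linearization at a solution is
$\varphi\mapsto\Div(b\nabla\varphi)$ with $b$ smooth, symmetric, and positive
definite. This is an isomorphism between the functions of mean value zero in
$C^{2,1/2}(M)$ and in $C^{0,1/2}(M)$. By the implicit function theorem and
Schauder regularity the set is also open, so it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Choose $\chi_j\in C_0^\infty(\Omega)$ with $0\le\chi_j\le1$ and $\chi_{j+1}=1$
near $\supp\chi_j$, such that $\chi_j=1$ on any given compact subset of
$\Omega$ for large $j$. Choose $\varepsilon_j\in(0,1]$ with
$\varepsilon_j(1+\int\abs{\nabla\chi_{j+1}})\to0$. Let $u_j$ be the solution on
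$M$ with data
\[
  \rho_j:=(\chi_j+\varepsilon_j)\rho,\qquad Y_{\pm,j}:=\chi_jY_\pm,
\]
and let $A_j$ be the field $A(\nabla u_j)$ formed with these data. The right
hand side of \eqref{eq:energy} is bounded in $j$. By Corollary
\ref{cor:compact} we may assume that $u_j\to u_0$ in $C^\infty_\loc(\Omega)$.
Then $A_j\to A_0:=A(\nabla u_0)$ at every point of $\Omega$, and $\nabla u_0$
is integrable by Fatou's lemma. In particular $\AF(u_0)<\infty$.

We claim that
\begin{equation}\label{eq:weak}
  \int_\Omega\rho\scp{A_0}{D\varphi}=0
  \quad\text{for all }\varphi\in\BV_\loc(\Omega)
  \text{ with }\abs{D\varphi}(\Omega)<\infty.
\end{equation}
If $\varphi$ is bounded, test the equation for $u_j$ with $\chi_{j+1}\varphi$.
Since $\chi_j\nabla\chi_{j+1}=0$,
\[
  0=\int_\Omega\rho_j\chi_{j+1}\scp{A_j}{D\varphi}
    +\varepsilon_j\int_\Omega\rho\,\varphi\scp{A_j}{\nabla\chi_{j+1}}.
\]
As $\abs{A_j}<2$, the last term tends to zero, and dominated convergence with
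respect to $\abs{D\varphi}$ gives \eqref{eq:weak}. For general $\varphi$ apply
this to the truncations $\varphi_l$ at height $\pm l$. They satisfy
$\abs{D(\varphi-\varphi_l)}(\Omega)\to0$ by the coarea formula.

Now let $\AF(v)<\infty$. Then \eqref{eq:weak} holds for $\varphi=v-u_0$, and
subtracting it yields
\begin{align*}
  \AF(v)-\AF(u_0)\ge{}&\int_\Omega\rho\,\bigl(f(\nabla v)-f(\nabla u_0)
     -\scp{A_0}{\nabla v-\nabla u_0}\bigr)\\
  &+\int_\Omega\rho\,(2-\abs{A_0})\,\abs{D^sv}.
\end{align*}
By strict convexity of $f$ and $\abs{A_0}<2$, the right hand side is positive
unless $Dv=Du_0$, that is, unless $v-u_0$ is constant.
\end{proof}

\section{The gradient estimate}\label{sec:gradient}

It remains to prove Proposition \ref{prop:gradient}. Lower indices denote
components and covariant derivatives in an orthonormal basis $e_1,\dots,e_m$.
Repeated indices are summed, Latin ones from $1$ to $m$ and Greek ones from $2$
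to $m$.

\subsection{The differentiated equation}

For either sign, which we usually suppress, put
\[
  V:=\nabla u+Y,\quad r:=\sqrt{1+\abs V^2},\quad q:=\frac V{r^2},\quad
  a_{ij}:=\frac{\delta_{ij}}r-\frac{V_iV_j}{r^3},
\]
and $H:=\Div(V/r)=a_{ij}V_{i;j}$. Equation \eqref{eq:EL} reads
\begin{equation}\label{eq:sum}
  H_++H_-=-\scp{\nabla\log\rho}{V_+/r_++V_-/r_-}.
\end{equation}
Since $\partial a_{ij}/\partial V_l=-(a_{ij}q_l+a_{il}q_j+a_{jl}q_i)$, the
derivative of $H$ in the direction $e_1$ is
\begin{equation}\label{eq:dH}
  H_{;1}=\underbrace{a_{ij}V_{i;j1}}_{\text{(i)}}
        -\underbrace{H\scp q\xi}_{\text{(ii)}}
        -\underbrace{a(\xi,\zeta)}_{\text{(iii)}},
\end{equation}
where $\xi_i:=V_{i;1}$ and $\zeta_i:=(V_{i;j}+V_{j;i})q_j$.

\subsection{Estimates at the maximum point}

We use a cutoff of Korevaar's type \cite{Korevaar}:
\[
  p:=\abs{\nabla u},\qquad
  \phi:=1+u-u(x_0)-(L+2)\dist(\cdot,x_0)^2/R^2 .
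\]
Then $\phi(x_0)=1$, $\phi\le L+1$ on $B$, and $\phi<0$ on $\partial B$. Let
$\kappa\ge2(L+1)$ be an exponent to be fixed at the end. We may assume
$p(x_0)>0$. Then $\max\{\phi,0\}^\kappa p$ attains a positive maximum at an
interior point $x$ of $B$, and
\begin{equation}\label{eq:goal}
  p(x_0)\le(L+1)^\kappa\,p(x).
\end{equation}
We suppose that $p(x)\ge p_0$ and derive a contradiction for large $p_0$ and
$\kappa$. \emph{The threshold $p_0\ge1$ and all constants, including those in
$O(\cdot)$, may depend on $L$ but not on $\kappa$.}

All computations take place at $x$, in a basis with $e_1=\nabla u/p$.
Differentiating $p^2=\abs{\nabla u}^2$ twice gives
\begin{equation}\label{eq:p}
  p_i=u_{1i},\qquad p_{ij}=u_{1ij}+u_{\beta i}u_{\beta j}/p .
\end{equation}
We abbreviate
\[
  \lambda:=\frac\kappa\phi\ge\frac\kappa{L+1}\ge2,\qquad
  \sigma:=\frac{(u_{\alpha\beta}u_{\alpha\beta})^{1/2}}p,\qquad
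  E:=1+\frac{\lambda+\sigma}p .
\]
As $\log p+\kappa\log\phi$ has a maximum at $x$ and $1+1/\kappa\le3/2$,
\begin{equation}\label{eq:max}
  \nabla p=-\lambda p\nabla\phi,\qquad
  (p_{ij})\le\bigl(\tfrac32\lambda^2p\,\phi_i\phi_j-\lambda p\,\phi_{ij}\bigr).
\end{equation}
Here $\nabla\phi=pe_1+O(1)$ and $\phi_{ij}=u_{ij}+O(1)$. In particular
\begin{equation}\label{eq:hess}
  u_{11}=O(\lambda p^2),\qquad u_{1\beta}=O(\lambda p),\qquad
  u_{\alpha\beta}=O(\sigma p).
\end{equation}
For both signs $V=pe_1+O(1)$ and $r=p+O(1)$. For large $p_0$ this gives
$q=e_1/p+O(p^{-2})$ and
\begin{equation}\label{eq:a}
  a_{11}=\frac{1+V_\beta V_\beta}{r^3}=O(p^{-3}),\quad
  a_{1\beta}=O(p^{-2}),\quad
  a_{\alpha\beta}=\frac{\delta_{\alpha\beta}}p+O(p^{-2}).
\end{equation}

\begin{lemma}\label{lem:norm}
The norm $\wn X:=(X_1^2/p^2+X_\beta X_\beta)^{1/2}\le\abs X$ satisfies
\[
  c\wn X^2\le p\,a(X,X)\le C\wn X^2.
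\]
Moreover $\wn{\nabla\phi}\le C$ and $Q:=p\,a(\nabla\phi,\nabla\phi)\ge c$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:a}. The lower bound follows by inverting
$a^{-1}=r(\mathrm{id}+V\otimes V)\le Cp\diag(p^2,1,\dots,1)$. For the last
sentence use $\nabla\phi=pe_1+O(1)$.
\end{proof}

The next lemma allows us to treat the two graphs separately.

\begin{lemma}\label{lem:H}
$H_+=O(E)$ and $H_-=O(E)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hess} and \eqref{eq:a} we have
$H=a_{ij}u_{ij}+O(1/p)=u_{\beta\beta}/p+O(E)$ for both signs. Thus
$H_+-H_-=O(E)$, while $H_++H_-=O(1)$ by \eqref{eq:sum}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{lem:dH}
For both signs, $H_{;1}\le-c(\lambda^2+\sigma^2)+C\lambda E$.
\end{lemma}

\begin{proof}
We go through the three terms of \eqref{eq:dH}.

(i) The Ricci identity gives $V_{i;j1}=u_{1ij}+O(p)$, and $a_{ij}=O(1/p)$.
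Lemma \ref{lem:norm} gives $a_{ij}u_{\beta i}u_{\beta j}/p\ge c\sigma^2$. Also
$a_{ij}\phi_{ij}=H+O(1/p)$. Hence \eqref{eq:p} and \eqref{eq:max} yield
\[
  a_{ij}V_{i;j1}\le a_{ij}p_{ij}-c\sigma^2+C
  \le\tfrac32\lambda^2Q-\lambda pH-c\sigma^2+C\lambda .
\]

(ii) By \eqref{eq:p} and \eqref{eq:max},
\begin{equation}\label{eq:xi}
  \xi=\nabla p+O(1)=-\lambda p\nabla\phi+O(1).
\end{equation}
Since $\scp q{\nabla\phi}=1+O(1/p)$, we get $\scp q\xi=-\lambda p+O(\lambda)$.
By Lemma \ref{lem:H},
\[
  H\scp q\xi=-\lambda pH+O(\lambda E).
\]

(iii) We have $\zeta_i=2u_{ij}q_j+O(1/p)$ with $q=e_1/p+O(p^{-2})$. The leading
part of $q$ contributes $2\nabla p/p=-2\lambda\nabla\phi$ to $\zeta$. By
\eqref{eq:hess} each column of $(u_{ij})$ has $\wn\cdot$--norm at most
$C(\lambda+\sigma)p$. Together with \eqref{eq:xi} this gives
\[
  \wn{\zeta+2\lambda\nabla\phi}\le CE,\qquad
  \wn{\xi/p+\lambda\nabla\phi}\le C.
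\]
By Lemma \ref{lem:norm} and the Cauchy-Schwarz inequality,
\[
  a(\xi,\zeta)=p\,a(\xi/p,\zeta)=2\lambda^2Q+O(\lambda E).
\]

In \eqref{eq:dH} the two terms $\lambda pH$ cancel. What remains is
$H_{;1}\le-\frac12\lambda^2Q-c\sigma^2+C\lambda E$, and $Q\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gradient}]
We have $\nabla_{e_1}(V/r)=a\xi$, and $\abs{a\xi}\le C\wn\xi/p\le C\lambda$ by
Lemma \ref{lem:norm} and \eqref{eq:xi}. Differentiating \eqref{eq:sum}
therefore gives $(H_++H_-)_{;1}=O(\lambda)$. Comparing with Lemma \ref{lem:dH},
we find a constant $C_0\ge1$, independent of $\kappa$, such that
\[
  \lambda^2+\sigma^2\le C_0\lambda E
  \le C_0\lambda+\frac{2C_0}p(\lambda^2+\sigma^2).
\]
Enlarge $p_0$ so that $p_0\ge4C_0$. Then the last term can be absorbed, and
$\lambda\le2C_0$. With the choice $\kappa:=3C_0(L+1)$ this contradicts
$\lambda\ge\kappa/(L+1)$. Hence $p(x)<p_0$, and \eqref{eq:goal} gives
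$\abs{\nabla u(x_0)}\le(L+1)^\kappa p_0$.
\end{proof}

This completes the proofs of Theorems \ref{thm:analytic} and \ref{thm:main}.

\begin{remark}
The symmetric space entered only through the fact that $\tau$ acts freely and
properly by isometries. Theorem \ref{thm:main} thus holds for every such action
of $\bbR$ on a complete Riemannian manifold.
\end{remark}

\end{document}
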